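# Error estimates for Hamilton–Jacobi equations on the space of graphons and the sample complexity of games on dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-convex Hamilton–Jacobi equations for zero-sum games in which two players recolor the edges of an $n$-vertex graph one at a time. We prove that their solutions converge, at the rate $(\log n)^{-1/12}$, to the unique viscosity solution of an equation on the space of graphons. Suppose the payoff is the acceptance probability of a test which reads $q$ vertices. Then the value can be estimated within $\varepsilon$ from $\exp(\mathrm{poly}(q/\varepsilon))$ random vertices, although the game has order $n^2$ moves. We also show that an exponential number of queries is necessary, in contrast with the polynomial bound known for distance estimation. The upper bound adapts the simultaneous quantization of Daudin, Jackson and Seeger, using a norm built from Gaussian widths. The lower bound embeds a sum-check protocol in the game.

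**Contents.** 1. Introduction. 2. Preliminaries. 3. Error estimates. 4. Obstructions to improved estimates. Appendix A. Proof of the sampling lemma.

## 1. Introduction

The subject of this paper is the Hamilton–Jacobi equation
$$\partial_tU(t,W)+\mathbf H\big(t,W,\nabla U(t,W)\big)=0\quad\text{in }[0,T)\times\mathcal W,\qquad U(T,W)=G(W).\tag{HJ$_\infty$}$$
Here $\Sigma$ is a set of $k\ge2$ colors and $I=[0,1)$. The space $\mathcal W$ of *graphons* consists of the symmetric measurable maps $W:I^2\to\mathbb R^\Sigma$ whose values are probability vectors. The gradient is taken in $L^2$, and
$$\mathbf H(t,W,P)=\int_{I^2}W(u,v)\cdot h\big(t,P(u,v),\Theta[W](u,v)\big)\,du\,dv .$$
The data are a local Hamiltonian $h(t,p,z)\in\mathbb R^\Sigma$, a terminal payoff $G$, and an interaction field $\Theta$. The field is a symmetric $\mathbb R^l$-valued function which records, for example, the density of common neighbors of $u$ and $v$. We assume neither convexity nor concavity of $h$ in $p$.

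Equation (HJ$_\infty$) is the formal limit of a sequence of systems indexed by finite graphs. Let $E_n$ be the set of unordered pairs in $[n]$, loops included. A *graph* is an element $x\in\Sigma^{E_n}$. Its graphon $W_x$ equals the basis vector of the color $x_{ij}$ on $I_i\times I_j$, where $I_i=[\frac{i-1}n,\frac in)$. Let $\mu_e\in\{n^{-2},2n^{-2}\}$ be the area occupied by the pair $e$, and let $x^{e,b}$ be $x$ with $e$ recolored $b$. The systems are
$$\partial_tV^n(t,x)+\sum_{e\in E_n}\mu_e\,h_{x_e}\big(t,\nabla_eV^n(t,x),\Theta[W_x]_e\big)=0,\qquad V^n(T,x)=G(W_x),\tag{HJ$_n$}$$
where $\nabla_eV(x)=\mu_e^{-1}\big(V(x^{e,b})-V(x)\big)_{b\in\Sigma}$. Under our assumptions, (HJ$_n$) is a Lipschitz system of ordinary differential equations and has a unique solution.

The basic example is a *recoloring game*. A pair of color $a$ is activated at rate $\lambda_a(t)$. One of two players, Max or Min, determined by $(t,a)$, then gives it a new color from a set $B_a(t)$. At time $T$, Min pays Max the amount $G$. This corresponds to
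$$h_a(t,p)=\lambda_a(t)\Big(\max_{b\in B_a(t)}p_b-p_a\Big)\quad\text{or}\quad h_a(t,p)=\lambda_a(t)\Big(\min_{b\in B_a(t)}p_b-p_a\Big).\tag{1.1}$$
Suppose Max always chooses a color which maximizes $V^n$. By Dynkin's formula, $V^n$ is then a submartingale along the play, whatever randomized, history-dependent strategy Min uses. The symmetric statement holds for Min, so $V^n$ is the value of the game.

The most natural payoffs are *$q$-local*, meaning that $G(W)=\mathbb Ef(\Gamma)$ for some $[0,1]$-valued function $f$. Here $\Gamma$ is obtained by sampling $u_1,\dots,u_q$ uniformly from $I$ and coloring the pairs $i<j$ independently with laws $W(u_i,u_j)$. Thus $G(W_x)$ is the acceptance probability of a test which reads $q$ random vertices of $x$.

In general $V^n(t,x)\neq U(t,W_x)$, because in the limit a player can split a vertex into parts and treat them differently. We ask whether the difference tends to zero, and whether $V^n(t,x)$ can be estimated from a random subgraph of bounded size. We answer both questions affirmatively, and we determine the required sample size up to a polynomial in the exponent.

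### 1.1. Related literature

*Finite-dimensional approximation.* On the Wasserstein space, Gangbo, Mayorga and Święch [GMS] proved convergence of particle approximations for non-convex Hamiltonians. Daudin, Jackson and Seeger [DJS] obtained a rate, and their method is our starting point. For mean field control, which is the convex case, Munoz [Mu] found the optimal rate by repeatedly recoupling the particles to a continuum flow. In these works the state is a measure on a fixed finite-dimensional space.

*Dynamics and control on graphons.* Graphon limits are known for gradient flows [OPST] and for random recoloring processes [GHSS], and there are sample-path large deviation principles [BHM]. For a single controller who chooses the interaction weights of a particle system, convergence of the values is studied in [Dj, MS]. To our knowledge, convergence was open for two opposing players acting on the edges, even without a rate.

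*Estimation of graph parameters.* Fischer and Newman [FN] showed that the distance to a testable graph property can be estimated from a bounded sample. Their tower-type bound was improved in [GKS], and Carenini and Seth [CS] recently made it polynomial. Lovász and Vesztergombi [LV] proved that maximizing a testable parameter over edge colorings preserves testability; explicit bounds appear in [GS, KM]. These results concern one optimization. Applying them once per move gives no bound when the number of alternations grows with $n$. We show that testability survives such alternation, but that the polynomial bound does not.

### 1.2. Our methods

To compare $V^n$ with $V^{n'}$, we place two graphs on $I$ by means of partitions $\Pi$ and $\Xi$, and we penalize their difference. Let $P$ be the gradient of the penalization. The two equations see only the conditional expectations $P_\Pi$ and $P_\Xi$. Without convexity, we therefore have to make
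$$\|P-P_\Pi\|_2+\|P-P_\Xi\|_2$$
small. The key idea of [DJS] is that symmetry allows the partition to be chosen *after* the position and the momentum are known. Two nested partitions then quantize both at once. Proposition 2.6 is our version of this idea.

The new difficulty is that graphs are not precompact in $L^2$, even up to relabeling. The position can be quantized only in a weak norm, while the momentum, which enters a nonlinearity, must be quantized strongly. We thus need a convex class of momenta which admits strong quantization and is stable under Lipschitz maps.

We use the kernels whose rows have bounded Gaussian width. Sudakov's inequality gives the quantization, and the Sudakov–Fernique inequality gives the stability. Gaussian width was used as a measure of gradient complexity by Eldan [El], in the theory of nonlinear large deviations.

We run the doubling of variables in discrete time and choose new partitions at every step. This replaces the second penalization of [DJS]. It resembles the extremal shift of Krasovskii and Subbotin [KS] and the recoupling in [Mu]. Each step uses a linearization in the spirit of Evans [Ev].

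The lower bound adapts the sum-check protocol of [LFKN]. With $K$ rounds, the game detects inconsistencies between vertices that a small sample almost never sees together. The use of interaction to reduce sample complexity also appears in distribution testing [CG].

### 1.3. Assumptions and main results

Let $\mathcal H$ be the space of symmetric kernels in $L^2(I^2;\mathbb R^\Sigma)$, with the Euclidean norm on $\mathbb R^\Sigma$. A *step kernel on* a finite partition $\mathcal Q$ of $I$ is a kernel which is constant on each product of two cells. A step kernel $P$ has finitely many rows $P_u=P(u,\cdot)\in L^2(I)$. We set
$$w(P)=\mathbb E\max_u\xi(P_u),$$
where $\xi$ is a centered Gaussian process with $\mathbb E\,\xi(f)\xi(g)=\langle f,g\rangle$. Define
$$\mathcal B=\{P\in\mathcal H\text{ a step kernel}:\ \|P\|_\infty\le1,\ w(P)\le1\},\qquad \|Z\|_*=\sup_{P\in\mathcal B}\langle P,Z\rangle .$$
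For a measure-preserving map $\phi:I\to I$, write $W^\phi(u,v)=W(\phi u,\phi v)$.

**Assumption 1.1.** There are constants $L\ge1$ and $C_G\ge0$ for which the following hold.

1. The map $h$ is continuous and is unchanged when a constant is added to all coordinates of $p$. Each $h_a$ is nondecreasing in $p_b$ for $b\ne a$. Moreover,
$$|h(t,p,z)|\le L(1+|p|),\qquad |h(t,p,z)-h(t,p',z')|\le L|p-p'|+L(1+|p|)|z-z'|.$$
2. We have $|\Theta[W]|\le1$ and $\Theta[W^\phi]=\Theta[W]^\phi$. If $W$ is a step kernel, then $\Theta[W]$ is a step kernel on the same partition and $w(\Theta[W])\le1$. Moreover,
$$\|\Theta[W]-\Theta[W']\|_1\le\|W-W'\|_*,\qquad\|\Theta[W]-\Theta[W']\|_2\le\|W-W'\|_2 .$$
3. We have $G(W^\phi)=G(W)$ and $|G(W)-G(W')|\le C_G\|W-W'\|_*$.

**Remark 1.2.** Condition (1) covers (1.1) whenever it is continuous in $t$, as well as Isaacs Hamiltonians with bounded, $z$-Lipschitz rates and running costs. Condition (2) holds for $\Theta=0$ and for the normalized codegree $\frac14\int W_a(u,y)W_a(y,v)\,dy$. Condition (3) holds for invariant payoffs which are Lipschitz in the cut norm. It also holds for every $q$-local payoff, with $C_G\le kq^3$. See Lemmas 2.2 and 2.3.

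Throughout, $C$ and $c$ denote positive absolute constants, and
$$\kappa=1+kLT,\qquad R=(1+C_G)e^{4LT},\qquad A=k\kappa^2R .$$
For a list $S=(i_1,\dots,i_s)$ of vertices, $x[S]$ is the $s$-vertex graph with colors $x_{i_ai_b}$.

**Theorem 1.3.** *Under Assumption 1.1, (HJ$_\infty$) has a unique viscosity solution $U$. It satisfies $U(t,W^\phi)=U(t,W)$, and for all $n\ge3$, $t\in[0,T]$ and $x\in\Sigma^{E_n}$,*
$$|V^n(t,x)-U(t,W_x)|\le CA(\log n)^{-1/12}.\tag{1.2}$$
*If $3\le s\le n$ and $S$ consists of $s$ independent uniform vertices, then*
$$\mathbb E\,|V^n(t,x)-V^s(t,x[S])|\le CA(\log s)^{-1/12}.\tag{1.3}$$

By Markov's inequality, $\exp((CA/\varepsilon)^{12})$ vertices suffice to estimate $V^n(t,x)$ within $\varepsilon$ with probability $2/3$. For a $q$-local payoff and bounded $LT$, this number is $\exp(\mathrm{poly}(kq/\varepsilon))$. The next theorem shows that the exponential cannot be removed.

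**Theorem 1.4.** *For every large $K$ there is a recoloring game with $T=1$, $L=3$, $k\le100K^2$ and a $K^4$-local payoff, with the following properties.*

1. *There are $n\ge2^K$ and $x\in\Sigma^{E_n}$ such that $V^n(0,x)-U(0,W_x)\ge1/10$.*
2. *For all large multiples $n$ of $2(K+2)$, every adaptive randomized algorithm which estimates $V^n(0,x)$ within $1/25$, with probability $2/3$ on each input, makes at least $2^{K/2}/3$ color queries in the worst case.*

**Remark 1.5.** In these games $A\le CK^{20}$. Hence the best exponent of $\log n$ in (1.2) lies between $1/12$ and $20$, and no bound of the form $A^Cn^{-c}$ is possible. We do not determine the best exponent. The games in Theorem 1.4 depend on $K$, and we do not know whether one fixed local payoff can give logarithmic convergence.

### 1.4. Organization of the paper

Section 2 treats viscosity solutions, the norm $\|\cdot\|_*$ and quantization. Theorem 1.3 is proved in Section 3 and Theorem 1.4 in Section 4. The appendix proves a sampling lemma.

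## 2. Preliminaries

### 2.1. Notation

Partitions of $I$ are finite and measurable, and null cells are discarded. We write $Z_{\mathcal Q}$ for the kernel obtained by averaging $Z$ over products of cells of $\mathcal Q$.

An *$n$-partition* is an ordered partition $\Pi=(\Pi_1,\dots,\Pi_n)$ into sets of measure $1/n$. The graphon $x^\Pi$ has color $x_{ij}$ on $\Pi_i\times\Pi_j$. It equals $W_x^\phi$ for a suitable $\phi$.

The cut norm is $\|Z\|_\square=\max_a\sup_{B,B'}|\int_{B\times B'}Z_a|$. For an integer $M\ge2$ we also use the norm
$$\|Z\|_{(M)}=\sup\int_{I^2}g(\ell(u),\ell'(v))\cdot Z(u,v)\,du\,dv,\tag{2.1}$$
where $\ell,\ell':I\to[M]$ and $g:[M]^2\to\mathbb R^\Sigma$ satisfies $|g|\le1$. Finally, set
$$\rho_n=(\log n)^{-1/4},\qquad M_n=\big\lfloor e^{\frac12\sqrt{\log n}}\big\rfloor,\qquad J_n=\big\lfloor\tfrac14\sqrt{\log n}\big\rfloor .$$
For $n\ge e^{16}$ we have $M_n^{2J_n}\le n^{1/4}$ and
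$$J_n^{-1/2}+(\log M_n)^{-1/2}+M_nn^{-1/4}\le C\rho_n .\tag{2.2}$$
For $3\le n<e^{16}$ we have $\rho_n>1/2$, and the estimates involving $\rho_n$ in this section are trivial.

We use three facts about centered Gaussian vectors $(X_i)$ and $(Y_i)$ indexed by $[M]$; see [Ve, Chapter 7].

- We have $\mathbb E\max X_i\le\sqrt{2\log M}\,\max_i\|X_i\|_{L^2}$.
- (Sudakov–Fernique) If $\mathbb E(X_i-X_j)^2\le\mathbb E(Y_i-Y_j)^2$ for all $i,j$, then $\mathbb E\max X_i\le\mathbb E\max Y_i$.
- (Sudakov) If $\mathbb E(X_i-X_j)^2\ge\delta^2$ for all $i\ne j$, then $\mathbb E\max X_i\ge c\delta\sqrt{\log M}$.

### 2.2. Viscosity solutions

We give $\mathcal W$ the $L^2$ metric. A bounded, uniformly continuous function $u$ on $[0,T]\times\mathcal W$ is a *subsolution* if
$$\partial_t\varphi(t,W)+\mathbf H(t,W,\nabla\varphi(t,W))\ge0$$
whenever $\varphi\in C^1(\mathbb R\times\mathcal H)$ and $u-\varphi$ attains its maximum at $(t,W)$ with $t<T$. Supersolutions are defined with minima and the reverse inequality. A *viscosity solution* is both, and equals $G$ at time $T$.

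**Lemma 2.1.** *If $u$ is a subsolution, $v$ is a supersolution and $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$.*

*Proof.* We follow the standard argument of [CL]. Assumption 1.1 gives
$$|\mathbf H(t,W,P)-\mathbf H(t,W,P')|\le L\|P-P'\|_2\tag{2.3}$$
and
$$|\mathbf H(t,W,P)-\mathbf H(t,W',P)|\le2L(1+\|P\|_2)\|W-W'\|_2 .$$
Suppose that $\sup(u-v-\lambda(T-t))>0$ for some $\lambda>0$, and consider
$$u(t,W)-v(t',W')-\frac{\|W-W'\|_2^2}{2\varepsilon}-\frac{(t-t')^2}{2\varepsilon'}-\lambda(T-t).$$
By Stegall's theorem [St], a bounded continuous function on a closed bounded convex subset of a Hilbert space attains its maximum after an arbitrarily small linear perturbation. We take such a maximum point. We then send the perturbation, $\varepsilon'$ and $\varepsilon$ to zero, in that order.

Uniform continuity gives $\|W-W'\|_2^2/\varepsilon\to0$ and, eventually, $t,t'<T$. Put $P=(W-W')/\varepsilon$. For fixed $\varepsilon$ this kernel is bounded and $|t-t'|\to0$. Subtracting the two viscosity inequalities therefore gives
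$$\lambda\le2L(1+\|P\|_2)\|W-W'\|_2+o(1)=o(1),$$
a contradiction. ∎

### 2.3. Lipschitz bounds

**Lemma 2.2.** *The width $w$ is a seminorm on step kernels, and $w(P_{\mathcal Q})\le w(P)$. If $P$ has at most $M$ distinct rows, then*
$$w(P)\le\|P\|_\infty\sqrt{2\log M}.\tag{2.4}$$
*For $Z\in\mathcal H$ we have $\|Z\|_\square\le\|Z\|_*\le\|Z\|_1$ and $\|Z^\phi\|_*=\|Z\|_*$.*

*Proof.* The seminorm property and (2.4) follow from the definition. The rows of $P_{\mathcal Q}$ are convex combinations of the functions $\mathbb E[P_u\mid\mathcal Q]$. Conditional expectation contracts $L^2$ distances, so Sudakov–Fernique gives $w(P_{\mathcal Q})\le w(P)$.

If $Z$ is a step kernel on $\mathcal Q$, the supremum defining $\|Z\|_*$ can therefore be restricted to step kernels on $\mathcal Q$. It depends only on the values of $Z$ and the measures of the cells. This proves the invariance for step kernels, and the general case follows by density.

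The bound $\|Z\|_*\le\|Z\|_1$ is immediate. Finally, a step kernel $f(u)g(v)$ with $0\le f,g\le1$ has width at most $\mathbb E\,\xi(g)_+\le1$. Hence $\frac12(1_{B\times B'}+1_{B'\times B})$, multiplied by a basis vector, belongs to $\mathcal B$. ∎

The last observation also bounds the width of the codegree in Remark 1.2, which is an average of such products. Its $L^1$ bound follows from $\int|\int Z_a(u,y)g(y)\,dy|\,du\le2\|Z\|_\square$ for $0\le g\le1$. Its $L^2$ bound follows from Cauchy–Schwarz.

**Lemma 2.3.** *A $q$-local payoff satisfies Assumption 1.1(3) with $C_G=kq^3$.*

*Proof.* Invariance is clear. In the definition of $\Gamma$, replace $W$ by $W'$ one pair at a time, and consider the step for the pair $\{i,j\}$. Draw each of the other colors by means of an independent uniform variable. Condition on these variables and on all $u_m$ with $m\ne i,j$.

The colors joining $i$ to the remaining vertices are then a function $\ell(u_i)\in\Sigma^{q-2}$. Those joining $j$ to them are a function $\ell'(u_j)$. The conditional change in $\mathbb Ef(\Gamma)$ is therefore $\langle P,W-W'\rangle$, where $P$ is a symmetric step kernel with at most $k^{2q}$ cells and $\|P\|_\infty\le\sqrt k$. By (2.4), $P\in2\sqrt{kq\log k}\;\mathcal B$. Average, and sum over the $\binom q2$ pairs. ∎

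The next estimate is the reason for our choice of norm.

**Lemma 2.4.** *If $P\in r\mathcal B$ for some $r\ge0$, and $W,W'\in\mathcal W$ with $W$ a step kernel, then*
$$|\mathbf H(t,W,P)-\mathbf H(t,W',P)|\le4L(1+r)\|W-W'\|_* .$$

*Proof.* Let $\Theta=\Theta[W]$ and $F=h(t,P,\Theta)$. Then $F$ is a step kernel with $\|F\|_\infty\le L(1+r)$, and
$$\|F_u-F_{u'}\|_2^2\le2L^2\|P_u-P_{u'}\|_2^2+2L^2(1+r)^2\|\Theta_u-\Theta_{u'}\|_2^2 .$$
Compare $\xi(F_u)$ with $\sqrt2L\big(\xi(P_u)+(1+r)\xi'(\Theta_u)\big)$, where $\xi'$ is independent of $\xi$. Sudakov–Fernique gives
$$w(F)\le\sqrt2L\big(w(P)+(1+r)w(\Theta)\big)\le3L(1+r).$$
Thus $F\in3L(1+r)\mathcal B$. The difference to be estimated is
$$\langle F,W-W'\rangle+\big\langle F-h(t,P,\Theta[W']),W'\big\rangle .$$
The first term is at most $3L(1+r)\|W-W'\|_*$ in absolute value. By Assumption 1.1(2), the second is at most $L(1+r)\|W-W'\|_*$. ∎

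### 2.4. Quantization of graphs and momenta

Part (2) of the next lemma is the weak regularity argument of Frieze and Kannan [FK].

**Lemma 2.5.** *Let $M\ge2$ and $J\ge1$ be integers.*

1. *For each $P\in\mathcal B$ there is a partition $\mathcal Q$ with at most $M$ cells such that $\|P-P_{\mathcal Q}\|_2\le C(\log M)^{-1/2}$. Consequently,*
$$\|Z\|_*\le\|Z\|_{(M)}+C(\log M)^{-1/2}\|Z\|_2 .\tag{2.5}$$
2. *For each $W\in\mathcal W$ and each partition $\mathcal Q_0$, there is a refinement $\mathcal Q$ with at most $M^{2J}|\mathcal Q_0|$ cells such that $\|W-W_{\mathcal Q}\|_{(M)}\le J^{-1/2}$. If $W$ is a step kernel on $\Pi$ and $\mathcal Q_0$ is trivial, the cells of $\mathcal Q$ can be taken to be unions of cells of $\Pi$.*

*Proof.* (1) Let $\delta=C(\log M)^{-1/2}$ with $C$ large. By Sudakov's inequality, a maximal $\delta$-separated set of rows has fewer than $M$ elements. Assign each $u$ to an element within distance $\delta$ of $P_u$. This defines $\mathcal Q$.

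Let $E_1$ and $E_2$ denote averaging over the cells of $\mathcal Q$ in the first and second variable. Then $\|P-E_1P\|_2\le\delta$, and by symmetry the same holds for $E_2$. Hence $\|P-E_1E_2P\|_2\le2\delta$. Since $P_{\mathcal Q}=E_1E_2P$ is admissible in (2.1), we obtain (2.5).

(2) Start with $\mathcal Q=\mathcal Q_0$. If the required bound fails, refine $\mathcal Q$ by the level sets of two maps $\ell,\ell'$ which witness the failure in (2.1). This multiplies the number of cells by at most $M^2$. By Pythagoras' theorem, it increases $\|W_{\mathcal Q}\|_2^2$ by more than $1/J$. Since $\|W\|_2\le1$, the process stops within $J$ steps.

In the last case, optimizing $\ell$ pointwise, and then $\ell'$, makes both maps constant on the cells of $\Pi$. ∎

We can now quantize a graph and a momentum simultaneously. The graph stays the same, and only its placement on $I$ changes.

**Proposition 2.6.** *Let $n\ge3$, $x\in\Sigma^{E_n}$ and $P\in\mathcal B$, and let $\Pi$ be an $n$-partition. There is an $n$-partition $\Pi'$ such that*
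$$\|x^{\Pi'}-x^\Pi\|_*\le C\rho_n\qquad\text{and}\qquad\|P-P_{\Pi'}\|_2\le C\rho_n .$$

*Proof.* Apply Lemma 2.5 with $M=M_n$ and $J=J_n$, and use (2.2) and (2.5). We obtain a partition $\mathcal Q$ with at most $n^{1/4}$ cells, of the form $Q_\alpha=\bigcup_{i\in S_\alpha}\Pi_i$, such that
$$\|x^\Pi-(x^\Pi)_{\mathcal Q}\|_*\le C\rho_n .$$
We also obtain a partition $\mathcal Q'$ with at most $M_n$ cells such that $\|P-P_{\mathcal Q'}\|_2\le C\rho_n$.

Fix $\alpha$. Cut each intersection of $Q_\alpha$ with a cell of $\mathcal Q'$ into sets of measure $1/n$ and a remainder of measure less than $1/n$. Regroup the remainders into at most $M_n$ *exceptional* sets of measure $1/n$. This divides $Q_\alpha$ into $|S_\alpha|$ sets, which we label $\Pi'_i$ for $i\in S_\alpha$.

By construction, $(x^{\Pi'})_{\mathcal Q}=(x^\Pi)_{\mathcal Q}$. Moreover, $x^{\Pi'}-(x^{\Pi'})_{\mathcal Q}$ and $x^\Pi-(x^\Pi)_{\mathcal Q}$ are placements of the same $n\times n$ array, so they have the same norm. The first estimate follows by the triangle inequality.

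The exceptional sets have total measure at most $n^{-1/2}$. Set $P_{\mathcal Q'}$ equal to zero wherever either variable is exceptional. The result is a step kernel on $\Pi'$ within $C\rho_n+2n^{-1/4}$ of $P$ in $L^2$. Since $P_{\Pi'}$ is the best such approximation, the second estimate follows. ∎

Random fluctuations on the edges are small in our norm.

**Lemma 2.7.** *Let $N$ be a random symmetric step kernel on an $n$-partition, with $|N|\le\beta$. Suppose that $\mathbb E\prod_{i=1}^4(N_{e_i})_a=0$ for every color $a$ and all distinct pairs $e_1,\dots,e_4$. Then $\mathbb E\|N\|_*\le Ck\beta\rho_n$.*

*Proof.* Regard the coordinate $N_a$ as an integral operator. Expand $\operatorname{tr}N_a^4$ as an average over closed walks of length four. Walks with four distinct vertices have mean zero, and the others form a fraction at most $6/n$. Hence $\mathbb E\|N_a\|_{\rm op}^4\le6\beta^4/n$.

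For any partitions $\mathcal Q,\mathcal Q'$ with at most $M$ cells,
$$\sum_{B\in\mathcal Q,\,B'\in\mathcal Q'}\Big|\int_{B\times B'}N_a\Big|\le\|N_a\|_{\rm op}\sum_{B,B'}\sqrt{|B||B'|}\le M\|N_a\|_{\rm op}.$$
Thus $\mathbb E\|N\|_{(M)}\le Ck\beta Mn^{-1/4}$. Take $M=M_n$ and use (2.2) and (2.5). ∎

The last lemma of this section is a variant of the usual sampling lemmas for the cut norm [AFKK, RV]. It is proved in Appendix A.

**Lemma 2.8.** *Let $x$ be a graph, and let $S$ consist of $s\ge3$ independent uniform vertices. Then*
$$\mathbb E\inf_\Pi\|x[S]^\Pi-W_x\|_*\le C\rho_s,$$
*where the infimum is over $s$-partitions.*

## 3. Error estimates

### 3.1. Small time estimate

We first test (HJ$_n$) against a linear function on a short time interval.

**Lemma 3.1.** *Let $n\ge3$, $0\le t<t+\tau\le T$, $x\in\Sigma^{E_n}$ and $P\in r\mathcal B$, and let $\Pi$ be an $n$-partition. There are a random graph $X$ and random kernels $D,N$ such that*
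$$X^\Pi=x^\Pi+D+N,\qquad\|D\|_\infty\le2kL\tau,\qquad\mathbb E\|N\|_*\le Ck\kappa\rho_n,$$
*and*
$$V^n(t,x)-\langle P,x^\Pi\rangle=\mathbb E\big[V^n(t+\tau,X)-\langle P,X^\Pi\rangle\big]+\int_t^{t+\tau}\mathbf H(\sigma,x^\Pi,P)\,d\sigma+\mathcal E,\tag{3.1}$$
*where*
$$|\mathcal E|\le L\tau\|P-P_\Pi\|_2+CL\tau(1+r)(kL\tau+k\kappa\rho_n).$$

*Proof.* Put $\Upsilon(\sigma,y)=V^n(\sigma,y)-\langle P,y^\Pi\rangle$. Then $\nabla_eV^n$ and $(P_\Pi)_e+\nabla_e\Upsilon$ differ by a constant vector, and the $y_e$-coordinate of $\nabla_e\Upsilon$ is zero.

Change the other coordinates one at a time in the argument of $h_{y_e}$. By Assumption 1.1(1), the resulting difference quotients $\lambda_{e,b}(\sigma,y)$ lie in $[0,L]$, and they are measurable in $\sigma$. Equation (HJ$_n$) becomes
$$\partial_\sigma\Upsilon(\sigma,y)+\sum_e\sum_{b\ne y_e}\lambda_{e,b}(\sigma,y)\big(\Upsilon(\sigma,y^{e,b})-\Upsilon(\sigma,y)\big)+\mathbf H(\sigma,y^\Pi,P_\Pi)=0 .$$
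Let $X_\sigma$ be the Markov chain with these rates and $X_t=x$. Dynkin's formula gives
$$\Upsilon(t,x)=\mathbb E\Big[\Upsilon(t+\tau,X_{t+\tau})+\int_t^{t+\tau}\mathbf H(\sigma,X_\sigma^\Pi,P_\Pi)\,d\sigma\Big].\tag{3.2}$$

Write $X_\sigma^\Pi-x^\Pi=D_\sigma+N_\sigma$, where $D_\sigma$ is the compensator. Then $|D_\sigma|\le2kL\tau$ and $|N_\sigma|\le2\kappa$. The entries of $N$ at distinct pairs are bounded martingales of finite variation which start at zero and never jump together. By integration by parts, their products are also martingales. Lemma 2.7 therefore gives $\mathbb E\|N_\sigma\|_*\le Ck\kappa\rho_n$.

In (3.2), replace $P_\Pi$ by $P$ using (2.3). Then replace $X_\sigma^\Pi$ by $x^\Pi$ inside $\mathbf H$ using Lemma 2.4. This gives (3.1) with $X=X_{t+\tau}$. ∎

### 3.2. Doubling of variables

**Proposition 3.2.** *Let $3\le n\le n'$, $x\in\Sigma^{E_n}$ and $y\in\Sigma^{E_{n'}}$. For every $n$-partition $\Pi$, every $n'$-partition $\Xi$ and every $t\in[0,T]$,*
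$$|V^n(t,x)-V^{n'}(t,y)|\le R\|x^\Pi-y^\Xi\|_*+CA\rho_n^{1/3}.$$

*Proof.* Write $\rho=\rho_n$, so that $\rho_{n'}\le\rho\le1$. We bound $V^n-V^{n'}$; the other bound is proved by exchanging the two graphs. The case $t=T$ is Assumption 1.1(3), so let $t<T$.

Fix $\theta>0$ and an integer $m\ge1$. Set $\tau=(T-t)/m$ and $t_j=T-j\tau$, and define
$$R_0=C_G,\qquad R_{j+1}=R_j+4L\tau(1+R_j).$$
Then $1+R_j\le R$ for $j\le m$. Our penalization is
$$\Psi_j(Z)=\sup_{P\in R_j\mathcal B}\Big\{\langle P,Z\rangle-\frac\theta2\|P\|_2^2\Big\}.$$

*Step 1: properties of the penalization.* The function $\Psi_j$ is $R$-Lipschitz for $\|\cdot\|_*$, and
$$R_j\|Z\|_*-\tfrac12\theta R^2\le\Psi_j(Z)\le R\|Z\|_* .\tag{3.3}$$
If $Z$ is a step kernel, the supremum is attained. Indeed, by Lemma 2.2 it can be restricted to step kernels on the same partition, and these form a compact set. Let $P$ be a maximizer. Strong concavity on the convex set $R_j\mathcal B$ gives
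$$\langle P',Z\rangle-\tfrac\theta2\|P'\|_2^2\le\Psi_j(Z)-\tfrac\theta2\|P'-P\|_2^2\qquad(P'\in R_j\mathcal B).$$
Adding $\langle P',D\rangle$ and taking the supremum, we obtain
$$\Psi_j(Z+D)\le\Psi_j(Z)+\langle P,D\rangle+\frac{\|D\|_2^2}{2\theta}\qquad(D\in\mathcal H).\tag{3.4}$$
Finally, put $\eta_j=R_{j+1}-R_j$. Testing $\Psi_{j+1}$ with $P+\eta_jP'$ for $P'\in\mathcal B$ gives
$$\Psi_j(Z)+\eta_j\|Z\|_*\le\Psi_{j+1}(Z)+\theta R\eta_j .\tag{3.5}$$

*Step 2: choosing the partitions.* Define
$$e_j=\sup_{x,y,\Pi,\Xi}\Big\{V^n(t_j,x)-V^{n'}(t_j,y)-\Psi_j(x^\Pi-y^\Xi)\Big\}.$$
Assumption 1.1(3) and (3.3) give $e_0\le\theta R^2/2$.

To estimate $e_{j+1}$, fix $x,y,\Pi,\Xi$. Put $Z=x^\Pi-y^\Xi$, and let $P$ be a maximizer for $\Psi_j(Z)$. Now that $P$ is known, apply Proposition 2.6 to both graphs with the momentum $P/R$. We obtain partitions $\Pi'$ and $\Xi'$ such that $\widetilde Z=x^{\Pi'}-y^{\Xi'}$ satisfies
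$$\|\widetilde Z-Z\|_*\le C\rho,\qquad\|P-P_{\Pi'}\|_2+\|P-P_{\Xi'}\|_2\le CR\rho .\tag{3.6}$$

*Step 3: using the equations.* Apply Lemma 3.1 on $[t_{j+1},t_j]$ to $(x,\Pi')$ and to $(y,\Xi')$, with the same $P$. Take the resulting random graphs $X$ and $Y$ to be independent, and put $Z'=X^{\Pi'}-Y^{\Xi'}$. By (3.6), we can write
$$Z'=Z+D+N,\qquad\|D\|_2\le4kL\tau,\qquad\mathbb E\|N\|_*\le Ck\kappa\rho .$$
Subtract the two identities (3.1). By Lemma 2.4, the two Hamiltonian integrals differ by at most $\eta_j\|\widetilde Z\|_*$. Using (3.6), the bound $L\tau\le\kappa$ and the definition of $e_j$, we find
$$
\begin{aligned}
V^n(t_{j+1},x)-V^{n'}(t_{j+1},y)\le{}&e_j+\langle P,Z\rangle+\mathbb E\big[\Psi_j(Z')-\langle P,Z'\rangle\big]\\
&+\eta_j\|Z\|_*+CA\rho+CRkL^2\tau^2 .
\end{aligned}
$$
The Lipschitz bound for $\Psi_j$ and (3.4) give
$$\Psi_j(Z')-\langle P,Z'\rangle\le\Psi_j(Z)-\langle P,Z\rangle+\frac{8(kL\tau)^2}\theta+2R\|N\|_* .$$
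We insert this, apply (3.5), and take the supremum over $x,y,\Pi,\Xi$. The result is
$$e_{j+1}\le e_j+\theta R\eta_j+CA\rho+C\Big(R+\frac1\theta\Big)\frac{\kappa^2}{m^2}.$$

*Step 4: choosing the parameters.* Since $\sum_j\eta_j\le R$, summation gives
$$e_m\le\tfrac32\theta R^2+CmA\rho+C\Big(R+\frac1\theta\Big)\frac{\kappa^2}m .$$
With $\theta=\rho^{1/3}/R$ and $m=\lceil\rho^{-2/3}\rceil$, we get $e_m\le CA\rho^{1/3}$. The upper bound in (3.3) completes the proof. ∎

### 3.3. The limit equation and the end of the proof

*Proof of Theorem 1.3.* Estimate (1.3) follows from Proposition 3.2 and Lemma 2.8.

*Step 1: construction of $U$.* Given $W\in\mathcal W$, average it over the blocks $I_i\times I_j$, and color the pairs independently according to these averages. The averaged kernels converge to $W$ in $L^2$. By Lemma 2.7, there are therefore graphs $x_n$ with $\|W_{x_n}-W\|_*\to0$.

By Proposition 3.2, the limit $U(t,W)=\lim_nV^n(t,x_n)$ exists and does not depend on the sequence. Moreover, for every graph $x$ on $n\ge3$ vertices and every $n$-partition $\Pi$,
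$$|V^n(t,x)-U(t,W)|\le R\|x^\Pi-W\|_*+CA\rho_n^{1/3}.\tag{3.7}$$
Taking $W=W_x$ proves (1.2). It also follows that $U(t,\cdot)$ is $R$-Lipschitz for $\|\cdot\|_*$, that it is invariant under relabeling, and that $U(T,\cdot)=G$.

*Step 2: a small time estimate for $U$.* Fix $t,\tau,W$, and let
$$\mathcal N=\{W'\in\mathcal W:\ \|W'-W\|_2\le3kL\tau\}.$$
Let $P\in\mathcal H$ be a step kernel on a partition into equal intervals. We claim that
$$U(t,W)-\langle P,W\rangle-\int_t^{t+\tau}\mathbf H(\sigma,W,P)\,d\sigma\le\sup_{W'\in\mathcal N}\big\{U(t+\tau,W')-\langle P,W'\rangle\big\}+C_P\tau^2,\tag{3.8}$$
where $C_P$ depends only on $P$ and the data. We also claim the reverse inequality, with an infimum and $-C_P\tau^2$.

Apply Lemma 3.1 to $x_n$ and $\Pi=(I_i)_{i\le n}$, along those $n$ for which $P=P_\Pi$. Then
$$W_X=W+D+N',\qquad\|D\|_2\le2kL\tau,\qquad\mathbb E\|N'\|_*\to0,$$
and $N'$ is uniformly bounded.

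Fix $0<\eta<kL\tau/2$, and choose $\mathcal Q_0$ with $\|W-W_{\mathcal Q_0}\|_2\le\eta$. Lemma 2.5 gives a refinement $\mathcal Q$, depending on $X$, such that $W'=(W_X)_{\mathcal Q}$ satisfies $\|W'-W_X\|_*\le\eta$. Its number of cells is bounded independently of $n$. Hence, by (2.4),
$$\|N'_{\mathcal Q}\|_2^2=\langle N'_{\mathcal Q},N'\rangle\le C'\|N'\|_*,$$
with $C'$ independent of $n$. Since
$$\|W'-W\|_2\le\eta+2kL\tau+\|N'_{\mathcal Q}\|_2,$$
we have $W'\in\mathcal N$ with probability tending to one. Now let $n\to\infty$ in (3.1), using (3.7) and Lemma 2.4, and then let $\eta\to0$. This proves both claims.

*Step 3: the viscosity property.* With $P=0$, Step 2 shows that $U$ is Lipschitz in time. Thus $U$ is bounded and uniformly continuous.

Suppose that $U-\varphi$ attains its maximum at $(t,W)$ with $t<T$, and put $\bar P=\nabla\varphi(t,W)$. Uniformly for $W'\in\mathcal N$,
$$U(t+\tau,W')\le U(t,W)+\tau\,\partial_t\varphi(t,W)+\langle\bar P,W'-W\rangle+o(\tau).$$
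Insert this in (3.8), divide by $\tau$, and let $\tau\to0$. We get
$$\partial_t\varphi(t,W)+\mathbf H(t,W,P)\ge-3kL\|P-\bar P\|_2 .$$
Letting $P\to\bar P$ shows that $U$ is a subsolution. The reverse of (3.8) shows in the same way that it is a supersolution. Uniqueness is Lemma 2.1. ∎

## 4. Obstructions to improved estimates

We now prove Theorem 1.4. In the game below, Max tries to show that a label attached to each vertex is a function of its $K$-bit type. Each round eliminates one bit of the type, and Min supplies the challenges.

### 4.1. The game

Let $\mathbb F$ be a finite field with $20K\le|\mathbb F|\le40K$, and let $n$ be a multiple of $2(K+2)$.

*The inputs.* Half of the vertices form the set $\mathsf D$ of *data vertices*. The others are divided into $K+2$ equal classes $\mathsf R_0,\dots,\mathsf R_K,\mathsf R_\circ$. Each $v\in\mathsf D$ has a *type* $(u_1(v),\dots,u_K(v))\in\{0,1\}^K$ and a symbol $u_0(v)\in\{0,1,*\}$. The initial colors are as follows.

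- Pairs and loops inside $\mathsf D$ have color $\star$.
- Pairs and loops outside $\mathsf D$ have color $\diamond$.
- A pair joining $v\in\mathsf D$ to $\mathsf R_i$ has color $(\mathrm{in},i,u_i(v))$.
- Pairs joining $\mathsf D$ to $\mathsf R_\circ$ are *blank*.

*The rules.* Divide $[0,1]$ into equal windows numbered $0,\dots,2K$. Min owns the even windows and Max owns the odd ones. Only blank pairs are activated, at rate
$$\lambda(t)=2\sin^2\big((2K+1)\pi t\big).$$
When a pair is activated in window $i$, the owner of that window chooses $b\in\mathbb F$, and the pair permanently receives the color $(i,b)$.

Since $\lambda$ vanishes at the ends of the windows, the Hamiltonian (1.1) is continuous. Assumption 1.1(1)–(2) holds with $L=3$ and $\Theta=0$, and $k\le100K^2$. Whatever the strategies, the blank pairs are activated independently. Each is activated in any given window with probability at least $1/(e(2K+1))$.

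*The payoff.* Sample $q=K^4$ vertices $v_1,\dots,v_q$, and reject unless $v_1v_2$ has color $\star$. For each $v\in\{v_1,v_2\}$, inspect its *row*, that is, the colors of $vv_3,\dots,vv_q$. Read $u_0(v),\dots,u_K(v)$ from the row. For $1\le j\le K$, let $(2j-1,d_j(v))$ be the first color from window $2j-1$ in the row. Reject if any of these entries is missing.

If $u_0(v)\ne*$, the only *admissible label* for $v$ is $u_0(v)$. Otherwise, $b$ is admissible if $(0,b)$ occurs in its row. A *challenge* $\zeta_j\in\mathbb F$ is admissible if $(2j,\zeta_j)$ occurs anywhere in the sample. Given a label $c_0(v)$ and challenges $\zeta_1,\dots,\zeta_K$, define
$$c_j(v)=\begin{cases}c_{j-1}(v)+\zeta_jd_j(v)&\text{if }u_j(v)=0,\\ d_j(v)+\zeta_jc_{j-1}(v)&\text{if }u_j(v)=1.\end{cases}\tag{4.1}$$
Accept if $c_K(v_1)=c_K(v_2)$ for some admissible labels and challenges. The payoff $G$ is the acceptance probability, which is $q$-local.

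### 4.2. Estimates on the value

**Lemma 4.1.** *Let $K$ be large and $n\ge2^K$. Suppose either that the types are distinct, or that $u_0$ is a $\{0,1\}$-valued function of the type. Then $V^n(0,x)\ge0.24$.*

*Proof.* We give a strategy for Max. After window $0$, he sets $c_0(v)=u_0(v)$ if $u_0(v)\ne*$. Otherwise, $c_0(v)$ is a most frequent $b$ among the colors $(0,b)$ at $v$. In both cases of the lemma,
$$c_0(v)=\psi_0(u_1(v),\dots,u_K(v))$$
for some function $\psi_0:\{0,1\}^K\to\mathbb F$.

In window $2j-1$, Max writes
$$d_j(v)=\psi_{j-1}\big(1-u_j(v),u_{j+1}(v),\dots,u_K(v)\big)$$
on every activated pair at $v$. After window $2j$, he lets $\zeta_j$ be a most frequent $b$ among all the colors $(2j,b)$, and he defines
$$\psi_j(\cdot)=\psi_{j-1}(0,\cdot)+\zeta_j\psi_{j-1}(1,\cdot).$$
Induction in (4.1) gives $c_j(v)=\psi_j(u_{j+1}(v),\dots,u_K(v))$. In particular, $c_K(v)$ does not depend on $v$.

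It remains to check that the sample contains the required entries. By Chernoff's inequality, with probability $1-o(1)$ as $K\to\infty$, every data vertex has at least $cn/K^2$ pairs activated in every window. On this event, each required row entry, including the chosen label, occupies a fraction at least $c/K^3$ of the pairs at the vertex concerned. Each color $(2j,\zeta_j)$ occupies a fraction at least $c/K^3$ of all pairs.

For the challenges, use the independent pairs $v_3v_4,v_5v_6,\dots$. Given $v_1,v_2\in\mathsf D$, each of the $O(K)$ required entries is then missing with probability at most $e^{-cK}$. Since $v_1,v_2\in\mathsf D$ with probability $1/4$, the expected payoff is at least $1/4-o(1)$. ∎

Call two data vertices *partners* if they have the same type and their symbols $u_0$ are either $0$ and $1$, or both $*$.

**Lemma 4.2.** *If at least $99\%$ of $\mathsf D$ can be split into disjoint pairs of partners, then $V^n(0,x)\le0.14$.*

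*Proof.* We give a strategy for Min. In window $0$, for each pair of partners, she writes $0$ on all activated pairs at one partner and $1$ at the other. At unmatched vertices she writes $0$. This fixes one possible label $c_0(v)$ for each $v$, and partners receive different labels. At the start of window $2j$, she draws a fresh uniform $\zeta_j\in\mathbb F$ and writes it on every pair activated in that window.

Condition on $v_3,\dots,v_q$. For every $v\in\mathsf D$, read $d_j(v)$ from its row, using $0$ if the entry is missing, and define $c_j(v)$ by (4.1). Both $d_j(v)$ and $c_{j-1}(v)$ are determined before $\zeta_j$ is drawn.

Let $v,\bar v$ be matched partners with $c_{j-1}(v)\ne c_{j-1}(\bar v)$. Then $c_j(v)-c_j(\bar v)$ is a nonzero polynomial in $\zeta_j$ of degree at most one. It vanishes with conditional probability at most $1/|\mathbb F|$. Therefore
$$\mathbb P\big(c_K(v)=c_K(\bar v)\big)\le K/|\mathbb F|\le1/20 .$$
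Acceptance implies that $v_1,v_2\in\mathsf D$ and $c_K(v_1)=c_K(v_2)$. For every $v_2\in\mathsf D$,
$$1_{\{c_K(v)=c_K(v_2)\}}+1_{\{c_K(\bar v)=c_K(v_2)\}}\le1+1_{\{c_K(v)=c_K(\bar v)\}} .$$
Averaging over $v_1$ and $v_2$, the expected payoff is at most $\frac14\big(\frac12+\frac1{40}+\frac1{100}\big)<0.14$. ∎

### 4.3. The end of the proof

*Proof of Theorem 1.4.* (1) Choose a multiple $n$ of $2(K+2)$ in $[2^K,2^{K+1}]$. Give the $n/2$ data vertices distinct types, and set $u_0\equiv*$. Lemma 4.1 gives $V^n(0,x)\ge0.24$.

Now replace every vertex by $2m$ copies. The resulting graph $x_m$ is again an input of the above form, and $W_{x_m}=W_x$. All its data vertices can be matched with partners. By Lemma 4.2 and (1.2),
$$U(0,W_x)=\lim_{m\to\infty}V^{2mn}(0,x_m)\le0.14 .$$

(2) Choose the types independently and uniformly, and consider two distributions of inputs. In the first, $u_0$ is a uniformly random Boolean function of the type. In the second, the bits $u_0(v)$ are independent and uniform.

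In the first case the value is at least $0.24$, by Lemma 4.1. In the second case it is at most $0.14$ with probability tending to one as $n\to\infty$, by Lemma 4.2 and the law of large numbers. An estimator with error $1/25$ therefore distinguishes the two distributions with advantage at least $1/3-o(1)$.

Tell the algorithm the vertex classes, and reveal the type and the symbol $u_0$ of each data vertex when it is first queried. The two experiments can be coupled so that they agree until a type is repeated. With $s$ queries, this happens with probability at most $\binom{2s}2 2^{-K}\le2s^22^{-K}$. For $s<2^{K/2}/3$, this is less than $2/9$, which is impossible for large $n$. ∎

## Appendix A. Proof of the sampling lemma

Let $x$ have $n$ vertices, and put $W=W_x$ and $M=M_s$. Lemma 2.5(2) gives a partition $\mathcal Q$ with at most $s^{1/4}$ cells, each a union of intervals $I_i$, such that $Z=W-W_{\mathcal Q}$ satisfies $\|Z\|_{(M)}\le C\rho_s$. Note that $|Z|\le2$.

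For lists $S_1,S_2$ of vertices, let $Z^{S_1,S_2}$ be the corresponding array, viewed as a kernel with equal row weights and equal column weights.

*Step 1: independent rows and columns.* Fix $S_2$, and let $S_1$ consist of independent uniform vertices. Optimizing $\ell$ in (2.1) gives
$$\|Z^{S_1,S_2}\|_{(M)}=\sup_{(f_1,\dots,f_M)}\frac1{|S_1|}\sum_{i\in S_1}\max_{j\le M}\langle f_j,Z(i,\cdot)\rangle_{L^2(S_2)} .$$
Here the tuples range over a family which does not depend on $S_1$, and every $f_j$ has norm at most one.

We use the symmetrization and contraction inequalities [LT]. Write $\operatorname{Rad}$ for the expected supremum of $|S_1|^{-1}\sum_i\epsilon_iF(i)$ over a class of functions $F$, with independent random signs $\epsilon_i$. Symmetrization bounds the expected supremum of the empirical mean minus the true mean by $2\operatorname{Rad}$. Contraction says that composing with a $1$-Lipschitz real function does not increase $\operatorname{Rad}$.

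Since $\max(a,b)=\frac12(a+b+|a-b|)$, a maximum of $M$ classes has complexity at most the sum of their complexities. Each linear class above has complexity at most $2|S_1|^{-1/2}$, by Cauchy–Schwarz. Hence
$$\mathbb E\|Z^{S_1,S_2}\|_{(M)}\le\|Z^{[n],S_2}\|_{(M)}+4M|S_1|^{-1/2}.$$
Repeating the argument for the columns, we find for independent samples that
$$\mathbb E\|Z^{S_1,S_2}\|_{(M)}\le\|Z\|_{(M)}+4M\big(|S_1|^{-1/2}+|S_2|^{-1/2}\big).\tag{A.1}$$

*Step 2: decoupling.* Split the positions of $S$ into two sets by independent fair coins, obtaining lists $S_1$ and $S_2$. The off-diagonal part of $Z^{S,S}$ is four times the average, over the coins, of its restriction to $S_1\times S_2$. This restriction has norm $|S_1||S_2|s^{-2}\|Z^{S_1,S_2}\|_{(M)}$, and $4|S_1||S_2|\le s^2$. The diagonal contributes at most $2/s$. By (A.1),
$$\mathbb E\|Z^{S,S}\|_{(M)}\le\|Z\|_{(M)}+CMs^{-1/2}\le C\rho_s .$$
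By (2.5), it follows that $\|Z\|_*+\mathbb E\|Z^{S,S}\|_*\le C\rho_s$.

*Step 3: the placement.* Let $\Delta$ be the total variation distance between the empirical distribution of $S$ on the cells of $\mathcal Q$ and the true distribution. Then $\mathbb E\Delta\le\frac12\sqrt{|\mathcal Q|/s}$.

Choose an $s$-partition $\Pi$ such that, outside a set of total measure $\Delta$, each $\Pi_a$ lies in the cell of $\mathcal Q$ containing $I_{i_a}$. With this placement, $(W_{\mathcal Q})^{S,S}$ agrees with $W_{\mathcal Q}$ outside a set of measure at most $2\Delta$. Therefore
$$\|x[S]^\Pi-W\|_*\le\|Z^{S,S}\|_*+4\Delta+\|Z\|_* .$$
Taking expectations proves Lemma 2.8. ∎

## References

[AFKK] N. Alon, W. Fernandez de la Vega, R. Kannan, M. Karpinski, *Random sampling and approximation of MAX-CSPs*, J. Comput. System Sci. 67 (2003).

[BHM] P. Braunsteins, F. den Hollander, M. Mandjes, *A sample-path large deviation principle for dynamic Erdős–Rényi random graphs*, Ann. Appl. Probab. 33 (2023).

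[CG] A. Chiesa, T. Gur, *Proofs of proximity for distribution testing*, ITCS 2018.

[CL] M. G. Crandall, P.-L. Lions, *Hamilton–Jacobi equations in infinite dimensions I*, J. Funct. Anal. 62 (1985).

[CS] G. Carenini, C. Seth, *Testing implies distance estimation with polynomial loss*, arXiv:2611.04276.

[Dj] M. F. Djete, *A non-exchangeable mean field control problem with controlled interactions*, preprint, 2025.

[DJS] S. Daudin, J. Jackson, B. Seeger, *Error estimates for finite-dimensional approximations of Hamilton–Jacobi–Bellman equations on the Wasserstein space*, arXiv preprint, October 2025.

[El] R. Eldan, *Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations*, Geom. Funct. Anal. 28 (2018).

[Ev] L. C. Evans, *Adjoint and compensated compactness methods for Hamilton–Jacobi PDE*, Arch. Ration. Mech. Anal. 197 (2010).

[FK] A. Frieze, R. Kannan, *Quick approximation to matrices and applications*, Combinatorica 19 (1999).

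[FN] E. Fischer, I. Newman, *Testing versus estimation of graph properties*, SIAM J. Comput. 37 (2007).

[GHSS] F. Garbe, J. Hladký, M. Šileikis, F. Skerman, *From flip processes to dynamical systems on graphons*, Ann. Inst. Henri Poincaré Probab. Stat. 60 (2024).

[GKS] L. Gishboliner, N. Kushnir, A. Shapira, *Testing versus estimation of graph properties, revisited*, arXiv:2305.05487.

[GMS] W. Gangbo, S. Mayorga, A. Święch, *Finite dimensional approximations of Hamilton–Jacobi–Bellman equations in spaces of probability measures*, SIAM J. Math. Anal. 53 (2021).

[GS] L. Gishboliner, A. Shapira, *Deterministic vs non-deterministic graph property testing*, Israel J. Math. 204 (2014).

[KM] M. Karpinski, R. Markó, *Complexity of nondeterministic graph parameter testing*, arXiv:1408.3590.

[KS] N. N. Krasovskii, A. I. Subbotin, *Game-Theoretical Control Problems*, Springer, 1988.

[LFKN] C. Lund, L. Fortnow, H. Karloff, N. Nisan, *Algebraic methods for interactive proof systems*, J. ACM 39 (1992).

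[LT] M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[LV] L. Lovász, K. Vesztergombi, *Non-deterministic graph property testing*, Combin. Probab. Comput. 22 (2013).

[MS] J. K. Miller, B. Su, *Optimal graphon control of collective dynamics*, arXiv:2610.31975.

[Mu] S. Munoz, *The optimal rate of convergence in mean field control via recoupled shadow flows*, arXiv:2607.11062.

[OPST] S. Oh, S. Pal, R. Somani, R. Tripathi, *Gradient flows on graphons: existence, convergence, continuity equations*, J. Theoret. Probab. 37 (2024).

[RV] M. Rudelson, R. Vershynin, *Sampling from large matrices: an approach through geometric functional analysis*, J. ACM 54 (2007).

[St] C. Stegall, *Optimization of functions on certain subsets of Banach spaces*, Math. Ann. 236 (1978).

[Ve] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
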